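# Yukawa corrections to top pair production in photon-photon collisions beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yukawa corrections to $\gamma\gamma\to t\bar t$ at high energy are summed to all orders, with next-to-leading logarithmic accuracy, in the standard model (SM), the type II two-Higgs-doublet model (2HDM) and the Higgs sector of the minimal supersymmetric model (MSSM). We treat the unpolarized total cross section and the mass-suppressed amplitude for equal helicities. The latter has a double-logarithmic correction at fixed angle and lies outside the known electroweak resummations. We show that it factorizes with a single soft top quark exchanged between the photons, so that each further loop adds only one logarithm. For both quantities the two highest two-loop logarithms are given explicitly, and the leading series is summed in elementary functions.

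PACS numbers: 14.65.Ha; 12.15.Lk; 14.80.Cp

## 1. Introduction

The top quark is the only known fermion with a Yukawa coupling of order one, and its pair production probes the Higgs sector through loops. Photon collisions are well suited to this purpose, because the lowest-order amplitude depends only on the charge and mass of the quark. The loop effects grow with the energy and with the Yukawa coupling, which exceeds its SM value in two-doublet models with small $\tan\beta$.

The one-loop Yukawa corrections to $\gamma\gamma\to t\bar t$ in the SM, 2HDM and MSSM were calculated by Li, Yang, Zhu and Zhou [1], who noted that higher orders are needed for some parameters. The complete one-loop SM result is due to Denner, Dittmaier and Strobel [2], and high-energy one-loop amplitudes were studied in Ref. [3]. A recent prediction includes QCD at next-to-next-to-leading order but still has the electroweak terms at one loop [4]. Higher-order Yukawa logarithms are known for fixed-angle amplitudes that survive in the massless limit [5,6]. Those results do not cover the total cross section, which is dominated by small angles. Nor do they cover the Born channel with equal photon helicities, which is proportional to $m_t$ and contains the $s$-channel Higgs exchange. For that channel the QCD double logarithms have been summed [7], and related soft-quark effects in gauge theories have been studied in Refs. [8,9]. We know of no corresponding result for the Yukawa interaction.

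In this paper we obtain both quantities to all orders. With $L$ the large logarithm, we determine the coefficients of $L^{n+1}$ and $L^n$ at $n$ loops, for every $n$. The results are Eqs. (15) and (18). We use the standard power counting for Feynman graphs [10] and the treatment of endpoint overlaps developed for $h\to\gamma\gamma$ in Ref. [9]. Section 2 contains the derivation, and Sec. 3 gives explicit expansions and examples. The one-loop functions are calculated in Appendix A, and the running parameters are collected in Appendix B.

## 2. Calculations

We switch off the strong and weak gauge couplings and treat the photons as external. Superpartners are not included. The Yukawa interaction is
$$
\mathcal L_Y=-y\,\bar Q\Phi\,t_R-y_b\,\bar Q\Phi'\,b_R+{\rm h.c.},\qquad \Phi=(\Phi^0,\Phi^-),\quad \Phi'=(\Phi'^+,\Phi'^0).
\tag{1}
$$
The $Z_2$ symmetry under which $\Phi'$ and $b_R$ are odd is broken only softly. In the SM the second term is dropped. We define $a=y^2/16\pi^2$ and $a_b=y_b^2/16\pi^2$. At lowest order
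$$
a=\frac{a_0}{\sin^2\beta},\qquad a_0=\frac{\alpha m_t^2}{8\pi s_W^2m_W^2},
$$
with $\sin\beta=1$ in the SM. Quartic couplings are counted as $O(a)$, and Higgs masses as $O(m_t)$.

Fields and parameters are renormalized in the $\overline{\rm MS}$ scheme and regarded as functions of $\tau=\ln(\mu^2/m_t^2)$, where $m_t$ is the pole mass. The running mass is $m=y\langle\Phi^0\rangle$, with the exact vacuum expectation value. The residues of the fields $t_L,t_R$ at the top pole are $Z_L,Z_R$, and $z=\sqrt{Z_LZ_R}$. As in the one-loop calculations, the top width is neglected.

The photons have momenta $k_{1,2}$ and polarizations $\epsilon_{1,2}$ transverse to the beams. The top and antitop have momenta $p_{1,2}$. We put
$$
\ell=\ln\frac{s}{m_t^2},\qquad L=\ell-i\pi,\qquad \xi=\frac{tu}{s^2}=\frac{\sin^2\theta}{4}.
$$
The sign $\simeq$ denotes equality up to power corrections and $n$-loop terms with at most $n-1$ logarithms.

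We first consider $\gamma_+\gamma_+\to t_+\bar t_+$ at fixed angle. The amplitude with all helicities reversed follows from CP. The ratio $F=M/M_0$ to the Born amplitude has the form
$$
F=F_v+F_t+F_{\bar t}+F_\gamma+F_s .
\tag{2}
$$
The terms arise from a mass insertion in the hard scattering, from two-particle jets along the top, the antitop and the photons, and from soft top exchange. We now derive this decomposition and evaluate each term.

**Regions.** A singular region of a graph consists of a hard subgraph, a jet along each external momentum, and a soft subgraph [10]. The amplitude is of first order in $\rho=m_t/\sqrt s$. All internal lines have spin $0$ or $1/2$, which gives the following rules.

1. A factor $\langle\Phi^0\rangle$ in the hard subgraph costs $\rho$. So does each additional line between a jet and the hard subgraph, and each transverse derivative on such a line.
2. A soft line, with momentum of order $m_t$, costs at least $\rho$ if it ends on the hard subgraph.
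3. A soft line ending on a jet costs at least $\rho^{1/2}$.

For the third rule, note that the attachment adds a propagator of virtuality $\rho s$. A soft quark then gives $\rho^{3/2}\rho^{-1}$. A scalar at a Yukawa vertex gives at most $\rho\,\rho^{-1}\rho^{1/2}$, the last factor being the spinor product at the vertex. Two scalars at a quartic vertex give $\rho^2\rho^{-1}$, and one of them may be the vacuum expectation value. Softer lines cost more. Configurations with two hard subgraphs need two lines in every jet and start at $\rho^3$.

At order $\rho$ we therefore have one hard mass insertion, or one jet with two lines, or a soft subgraph with two lines. A soft subgraph attached to only one jet is part of that jet's matrix element.

The possibilities are restricted further by symmetry. Lines of virtuality $s$ or $\rho s$ are massless at this order, so their interactions conserve weak isospin $T_3$ and $Z_2$. The final state is created by $\bar t_Rt_L$. The two soft fields must compensate its half-integer $T_3$, be neutral, and be $Z_2$ even. This excludes two scalars and $\bar bb$, and leaves only $\bar t_Lt_R$.

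To absorb one of these soft fields, the top or antitop jet would have to turn into a single boson with $|Q|=4/3$ or with $Q=T_3=0$. The theory has no such scalar. Hence, to all orders, the only soft contribution is the mass term of one full top propagator joining the two photons.

Finally, conservation of angular momentum along a jet fixes its two-line states. A quark jet contains a scalar and a quark of the external helicity. A photon jet contains a quark and an antiquark of equal helicity, which by $T_3$ and $Z_2$ are $t_R$ and the antiparticle of $t_L$. This establishes Eq. (2).

**Tree amplitudes.** The coefficients of the first three terms follow from the massless amplitude for $\gamma_+\gamma_+\to$ quark, antiquark and scalar. It has the simple form familiar from self-dual backgrounds [11], which can be seen as follows.

For an outgoing particle of momentum $p$, use the polarizations $\epsilon_i'=\epsilon_i-k_i\,(\epsilon_i\cdot p)/(k_i\cdot p)$. For equal helicities they satisfy $\epsilon_i'\cdot p=\epsilon'_i\cdot k_i=\epsilon_i'\cdot\epsilon_j'=0$. Also, $\not\!\epsilon_i^{\,\prime}$ annihilates the spinor of an outgoing quark or antiquark of positive helicity. In this gauge the free plane wave is therefore an exact solution in the field of the photons.

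The transformation back to a common gauge multiplies the wave by the exponential of $eQ\sum_i(\epsilon_i\cdot p/k_i\cdot p)e^{-ik_i\cdot x}$, up to a conventional sign. The overlap of three such waves at the Yukawa vertex gives
$$
M_5=-y\,\bar uP_Lv\ \prod_{i=1,2}\Big(e\sum_jQ_j\frac{\epsilon_i\cdot p_j}{k_i\cdot p_j}\Big),
\tag{3}
$$
where $j$ runs over the three outgoing particles. The same formula holds for the vertex $y_b$. Replacing the scalar by its vacuum expectation value, we obtain
$$
M_0=2e^2Q_t^2\,m_t\,\frac{s}{tu}\,\epsilon_1\!\cdot\!\epsilon_2\ \bar u(p_1)P_Lv(p_2),
\tag{4}
$$
in agreement with the high-energy limit of Eq. (16) of Ref. [2].

**Quark jets.** Let the scalar in Eq. (3) be parallel to one of the quarks. The amplitude has no collinear pole, and the product depends only on the direction and total charge of the pair. It does not depend on how the momentum is shared.

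The three tree-level coefficients are thus equal and constant, and the integrals over the momentum fraction reduce to matrix elements of local operators. These are fixed by the field equations:
$$
\begin{aligned}
\langle t|\,y\,\bar t_R\Phi^{0\dagger}+y_b\,\bar b_R\Phi'^{+\dagger}|0\rangle&=m_tZ_L^{1/2}\,\bar uP_L,\\
\langle\bar t|\,y\,\Phi^\dagger Q\,|0\rangle&=m_tZ_R^{1/2}\,P_Lv .
\end{aligned}
\tag{5}
$$
From each we subtract the part containing $\langle\Phi^0\rangle$, which belongs to $F_v$. We then multiply by the residue factor of the other quark and find
$$
F_v\simeq\frac{mz}{m_t},\qquad F_t\simeq Z_L-\frac{mz}{m_t},\qquad F_{\bar t}\simeq Z_R-\frac{mz}{m_t},
\tag{6}
$$
all at $\tau=L$.

At this scale the loop corrections to the hard coefficients have no large logarithms. Their convolutions converge, since an endpoint divergence would require a soft exchange with a quark jet, which was excluded above. The jet matrix elements gain at most one logarithm per loop, so these corrections are beyond our accuracy.

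The Yukawa vertex has no one-loop correction, so $mz$ starts to run only at two loops and $mz/m_t\simeq1$. Therefore
$$
F_v+F_t+F_{\bar t}\simeq Z_L(L)+Z_R(L)-1 .
\tag{7}
$$
The rule for unsuppressed amplitudes, applied with a running mass in the Born term, would give only $F_v$ and would miss all of these logarithms.

**Soft top exchange.** Each photon turns into an energetic quark, and the pair annihilates through $\Phi^0$. We calculate for $s<0$ and continue at the end. At lowest order the two orientations of the loop give
$$
M_s=\frac{2N_c\,a\,e^2Q_t^2\,m_t}{s^2}\,{\rm tr}\big[P_R\!\not\!k_1\!\not\!\epsilon_1\!\not\!\epsilon_2\!\not\!k_2\big]\,\bar uP_Lv\int_0^1\!\frac{dx_1}{x_1}\int_0^1\!\frac{dx_2}{x_2}\,\theta(-x_1x_2s-m_t^2),
\tag{8}
$$
where $x_{1,2}$ are the Sudakov components of the soft momentum. The trace is $2s\,\epsilon_1\cdot\epsilon_2$, so $M_s/M_0=N_ca\,\xi L^2$.

In higher orders each element of this graph is replaced by its full counterpart:
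$$
F_s=2N_c\,\xi\,a\,H\,\frac{z}{m_t}\int_0^1\!\frac{dx_1}{x_1}\int_0^1\!\frac{dx_2}{x_2}\,J_R(x_1s)\,J_L(x_2s)\,S(-x_1x_2s).
\tag{9}
$$
The three functions are defined as follows.

- $H$ is the amputated hard amplitude for $t_+\bar t_+\to t_+\bar t_+$ with a color-singlet initial state. It is averaged over the two orientations and normalized to its tree value.
- $J_{L,R}(p^2)$ is the photon vertex times the adjoining propagator of virtuality $p^2$, normalized in the same way. By the Ward identity it does not depend on $\mu$.
- $S(w)=\int_0^wd\omega\,\varrho(\omega)$, where the mass term of the full propagator is $\int d\omega\,\varrho(\omega)/(q^2-\omega)$. Indeed, each spectral mass supplies one step function as in Eq. (8).

For $w\gg m_t^2$, $S(w)$ is the average of $q^2$ times this mass term over the circle $|q^2|=w$. The average equals the value at $q^2=-w$ up to relative order $a^2$. Appendix A then gives, with each function at its own scale,
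$$
H=1+a\Big[-2N_c+\frac{\ln^2(t/u)+\pi^2}{4N_c}\Big]\qquad(\mu^2=-s),
\tag{10}
$$
$$
J_R=1+\frac a2,\qquad J_L=1-\frac a2+a_b\qquad(\mu^2=-p^2),
\tag{11}
$$
$$
S=m\,(1-3a-a_b)\qquad(\mu^2=w).
\tag{12}
$$

Since $S$ is a two-point function of $t_L$ and $\bar t_R$, the ratio $S/z$ is independent of $\mu$. At the hard scale we therefore have
$$
S(m_t^2e^\tau)=m_t\,z(L)\,E(\tau),\qquad E(\tau)=\frac{m(\tau)\,[1-3a(\tau)-a_b(\tau)]}{m_t\,z(\tau)} .
\tag{13}
$$
At tree level $S$ is exactly a step function at $w=m_t^2$. Its loop corrections near that point affect a strip of length $L$ in the integral. They change $F$ by $a^2L$ times a series in $aL$, which is beyond our accuracy.

**Photon jets.** This term is a convolution of a hard coefficient with the distribution $\phi_\gamma(x)$ of the equal-helicity pair in the photon. When $x\to0$ or $1$, one line becomes soft and the region overlaps with the previous one.

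We remove the overlap as in Ref. [9]. The limits $x_{1,2}\le1$ are imposed in Eq. (9), and the limiting forms at $x\to0$ and $x\to1$ are subtracted from the convolution integrand. The part $x_1,x_2>1$ is then subtracted twice and must be added back. It involves only hard scales and contributes an $O(a)$ term to the coefficient in $F_v$.

At tree level the other photon is absorbed by either member of the pair, which then annihilates into $\Phi^0$. The intermediate propagators have virtualities $xs$ and $(1-x)s$. The numerators reduce to the trace in Eq. (8), because $k_1^2=k_1\cdot\epsilon_{1,2}=0$. The coefficient is therefore proportional to
$$
a\Big(\frac1x+\frac1{1-x}\Big).
\tag{14}
$$

The one-loop distribution is proportional to $m\int dk_\perp^2/(k_\perp^2+m^2)$ and is independent of $x$. Its one-loop evolution does not change this. A scalar exchanged between the two lines would flip both chiralities, which $T_3$ and $Z_2$ forbid. Annihilation into a scalar is forbidden by helicity. Only field renormalization remains, so the leading logarithms of $\phi_\gamma$ are proportional to $z(L)\int_0^Ld\tau\,m/z$ for all $x$.

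The product of this constant with Eq. (14) equals the sum of its two endpoint limits and is removed completely by the subtraction. The remainder is $a$ times a series in $aL$. Hence $F_\gamma\simeq0$.

**The amplitude.** In Eq. (9) we change variables to $\tau=\ln(-x_1x_2s/m_t^2)$ and $\tau'=\ln(-x_2s/m_t^2)$. The terms $\pm a/2$ of Eq. (11) cancel by the symmetry $x_1\leftrightarrow x_2$. Adding Eq. (7), we arrive at
$$
\boxed{\;F\simeq\big[Z_L+Z_R-1\big]_{\tau=L}+2N_c\,\xi\,\big[aZ_LZ_RH\big]_{\tau=L}\int_0^L\!d\tau\,E(\tau)\int_\tau^L\!d\tau'\,\big[1+a_b(\tau')\big].\;}
\tag{15}
$$
The running quantities are to be evolved at two loops from the one-loop initial values in Appendix B. The $n$-loop term has at most $n+1$ logarithms, whereas in QCD it has $2n$ [7].

The one-loop term $N_ca\,\xi L^2$ agrees with the top-loop part of Eqs. (26), (28) and (29) of Ref. [2]. That part tends to $N_ca\,\xi(L^2-2)$ and has no single logarithm, as our treatment of the endpoints requires. Half of the double logarithm comes from CP-odd exchange, which is included in Ref. [2] but not in the triangle form factors of Ref. [1].

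**The total cross section.** At lowest order and high energy [2],
$$
\sigma_0=\bar\sigma\,(\ell-1),\qquad \bar\sigma=\frac{4\pi\alpha^2Q_t^4N_c}{s},\qquad \frac{d\sigma_0}{dt}=\frac{\bar\sigma}{2s}\Big(\frac ut+\frac tu\Big)\quad(|t|,|u|\gg m_t^2).
\tag{16}
$$
The logarithm comes from $m_t^2\ll|t|\ll s$ and from the corresponding backward region.

At fixed $t$, the exchange of $n$ particles with spins $j_1,\dots,j_n$ gives an amplitude proportional to $s^{\,j_1+\dots+j_n-n+1}$, up to logarithms. A single quark gives $s^{1/2}$. Any larger set of quarks and scalars with the same fermion number gives at most $s^{-1/2}$, and graphs with no $t$-channel cut have no forward peak. Only the full quark propagator between two full vertices survives. This is the familiar absence of Reggeization by scalar exchange [12].

For $|t|\gg m_t^2$ the inverse propagator of chirality $i$ is $A_i(t)\!\not\!q$. At a vertex $\Gamma^\mu$ with an on-shell quark of momentum $p$, we decompose $\epsilon=\epsilon'+k\,(\epsilon\cdot p)/(k\cdot p)$ as before.

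Since $\epsilon'\cdot p=\epsilon'\cdot k=0$, the quantity $\bar u\,\Gamma\cdot\epsilon'$ is proportional to $\bar u\!\not\!\epsilon^{\,\prime}$. This vanishes when the quark has the helicity of the photon, which is the configuration that produces the Born peak. The remaining part is fixed by the Ward identity, $\bar u\,\Gamma\cdot k=A_i\,\bar u\!\not\!k$.

Each vertex thus gains exactly a factor $A_i$, and the amplitude is $M_0Z_iA_i(t)$. Vertices with the opposite helicity are $O(a)$ and enter the cross section only at order $a^2\ell$. Setting $\mu^2=-t=m_t^2e^\tau$, using Eq. (A1) and averaging over helicities, we find that Eq. (16) is multiplied by
$$
f(\tau)=\tfrac12\big[Z_L^2\,(1+2a+2a_b)+Z_R^2\,(1+4a)\big].
\tag{17}
$$

The two ends of the logarithmic range are needed only at leading order. For $|t|\sim m_t^2$ the loop corrections contain no large logarithm. By Eq. (16), the Born cross section from $|t|<t_0$ and $|u|<t_0$ is $\bar\sigma\ln(t_0/m_t^2)$ for $m_t^2\ll t_0\ll s$. The $\tau$ integral therefore starts at zero with no additional constant.

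For $|t|\sim s$ the amplitude is $M_0Z_i(\ell)$ at leading-logarithmic accuracy [5]. The constant $-1$ in Eq. (16) comes from this region and is multiplied by $f(\ell)$. We obtain
$$
\boxed{\;\frac{\sigma}{\bar\sigma}\simeq\int_0^\ell d\tau\,f(\tau)-f(\ell).\;}
\tag{18}
$$

## 3. Numerical results and conclusion

We now set $a_b=0$ and $N_c=3$, which covers the SM and the two-doublet models at moderate $\tan\beta$. In this section $a$ denotes $a(0)$. With $\chi=\frac92aL$, the one-loop running gives
$$
\frac{a(L)}{a}=\frac1{1-\chi},\qquad Z_L=(1-\chi)^{1/9},\qquad Z_R=(1-\chi)^{2/9}.
$$
The leading logarithms of Eq. (15) sum to
$$
F_{\rm LL}=1+3a\,\xi L^2\,\frac{15\chi-9+9(1-\chi)^{5/3}}{5\chi^2(1-\chi)^{2/3}}
=1+3a\,\xi L^2\Big(1+\frac79\chi+\frac23\chi^2+\dots\Big).
\tag{19}
$$
Those of Eq. (18), now with $\chi=\frac92a\ell$, sum to
$$
\frac{\sigma_{\rm LL}}{\sigma_0}=\frac{9}{2\chi}\left[\frac{1-(1-\chi)^{11/9}}{11}+\frac{1-(1-\chi)^{13/9}}{13}\right].
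\tag{20}
$$

Through two loops the full results are
$$
\begin{aligned}
F\simeq{}&1+a\Big(3\xi L^2-\frac32L\Big)\\
&+a^2\left\{\frac{21}2\,\xi L^3+\left[\xi\Big(3\kappa-27+\frac{\ln^2(t/u)+\pi^2}{4}\Big)-\frac{11}4\right]L^2\right\},
\end{aligned}
\tag{21}
$$
$$
\begin{aligned}
\frac{\sigma}{\bar\sigma}\simeq{}&\ell-1+a\Big[-\frac34\ell^2+\Big(\frac92+\zeta_L+\zeta_R\Big)\ell\Big]\\
&+a^2\Big[-\frac{17}{24}\ell^3+\Big(10-\frac{\zeta_L}2-\zeta_R\Big)\ell^2\Big].
\end{aligned}
\tag{22}
$$
The Higgs masses and mixing angles enter only through $a$ and the constants $\kappa,\zeta_L,\zeta_R$ of Eq. (B4). The terms of order $a^2$ and higher can be added directly to an exact one-loop result.

For illustration we take $m_t=172.6$ GeV, $M_h=125.1$ GeV, $a_0=0.0062$ and massless Goldstone bosons. In the SM,
$$
(\kappa,\zeta_L,\zeta_R)=(-0.20,\,-0.39,\,-1.39).
$$
For an aligned 2HDM with $\tan\beta=1$ and $M_H=M_A=M_{H^\pm}=2m_t$, the constants are $(-0.16,\,0.00,\,-0.30)$. The logarithmic terms of Eqs. (21) and (22) then have the following values, with $F$ taken at $\theta=90^\circ$.

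| Model | $\sqrt s$ | ${\rm Re}\,F$, one loop | ${\rm Re}\,F$, two loops | $\sigma/\sigma_0$, one loop | $\sigma/\sigma_0$, two loops |
|---|---|---|---|---|---|
| SM | 3 TeV | +5.3% | −0.6% | −1.2% | +0.2% |
| SM | 10 TeV | +18.5% | +1.0% | −2.4% | +0.2% |
| 2HDM | 3 TeV | +10.5% | −2.5% | −0.1% | +0.7% |
| 2HDM | 10 TeV | +37.0% | +4.1% | −2.7% | +0.6% |

The next-to-leading terms are essential. They reverse the sign of the two-loop correction to the cross section at both energies, and of that to the amplitude at 3 TeV. The uncalculated terms of order $a^2L$ need not be negligible here. The formulas also require $\chi$ to stay well below one, which excludes the extreme value $\tan\beta=0.25$ of Ref. [1].

The scope of these results is limited in four ways.

- They are high-energy results and do not apply near threshold.
- They contain virtual Yukawa corrections only. QCD, weak gauge and real-emission effects must be added for a comparison with data.
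- Equation (15) refers to equal top and antitop helicities. For equal photon helicities, the amplitudes with opposite quark helicities start at one loop and are not mass suppressed. They add a term of order $a^2$ to the spin-summed rate at fixed angle.
- The two-loop coefficients follow from factorization and have not been compared with a direct two-loop calculation.

In conclusion, we have extended the Yukawa corrections to $\gamma\gamma\to t\bar t$ from one loop to all orders at high energy, in the SM, 2HDM and MSSM. Equations (15) and (18) give the two highest logarithms at every order for the equal-helicity amplitude and the total cross section. In our examples the two-loop terms reach about one percent of the amplitude in the SM and four percent for $\tan\beta=1$.

## Appendix A

All functions in this appendix are calculated with massless lines and $\overline{\rm MS}$ subtraction. A *channel* is a quark and a scalar that couple to the top with strength $a_c$. The field $t_R$ has the channels $t_L\Phi^0$ and $b_L\Phi^+$, both with $a_c=a$. The field $t_L$ has $t_R\Phi^0$ with $a_c=a$, and $b_R\Phi'^+$ with $a_c=a_b$.

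**Self-energies.** Let $b(p^2)=2-\ln(-p^2/\mu^2)$. Each channel adds $a_cb/2$ to the normalized inverse quark propagator. Together with the scalar self-energy this gives
$$
A_L=1+\tfrac12(a+a_b)\,b,\qquad A_R=1+a\,b,\qquad A_\Phi=1+N_ca\,b .
\tag{A1}
$$
A one-loop correction to the Yukawa vertex would need a propagator $\langle\Phi\Phi\rangle$ or $\langle\Phi\Phi'\rangle$, and both vanish in the symmetric theory. For the same reason the mass term of the inverse propagator stays equal to $m$ at large virtuality. Hence $S=m/(A_LA_R)$, which is Eq. (12). The factor $1/A_\Phi$ gives the term $-2N_c$ in Eq. (10).

**Photon vertex.** A quark with $q^2=0$ absorbs a photon and acquires momentum $p=q+k$. We take $\epsilon\cdot q=0$, so the vertex is a multiple of $\not\!\epsilon\,u(q)$. The Feynman denominator is $\Delta=-xx_0p^2$. Here $x_0$ belongs to the line opposite the photon, $x$ belongs to the other line at the off-shell vertex, and $x+x_0\le1$.

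Let $r$ be the shifted loop momentum. If the photon couples to the internal quark, the numerator reduces to $[(2-d)r^2/d-\Delta]\!\not\!\epsilon$. If it couples to the scalar, the numerator is $-(2r^2/d)\!\not\!\epsilon$. Using $\int dx\,dx_0=1/2$ and $\int dx\,dx_0\ln(xx_0)=-3/2$, we get
$$
\begin{aligned}
\Lambda_f&=-a_c\int dx\,dx_0\Big(\ln\frac\Delta{\mu^2}+2\Big)=\frac{a_c}2\,(b-1),\\
\Lambda_s&=-a_c\int dx\,dx_0\,\ln\frac\Delta{\mu^2}=\frac{a_c}2\,(b+1).
\end{aligned}
\tag{A2}
$$
As a check, for general polarization the structure $q^\mu\!\not\!k/p^2$ has coefficients $+a_c$ and $-a_c$ in the two graphs. Adding half of these to Eq. (A2) gives $a_cb/2$ in both cases, as the Ward identity requires.

We weight the two graphs by the internal charges, with $Q_f+Q_s=Q_t$, and divide by $A_i$:
$$
J=1+\sum_c\frac{a_c}2\,\frac{Q_s-Q_f}{Q_t}.
\tag{A3}
$$
A neutral channel contributes $-a_c/2$ and a charged one $+a_c$. This is Eq. (11).

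**Four-quark amplitude.** Let the incoming quark and antiquark have momenta $k_1$ and $k_2$, and put
$$
X=[\bar u(p_1)P_Lv(p_2)]\,[\bar v(k_2)P_Ru(k_1)].
$$
For a color-singlet pair the tree amplitude is $-N_cy^2X/s$. Apart from the scalar self-energy, conservation of $T_3$ allows only the crossed box with two neutral scalars. Its color factor is one. Including the relative fermion sign,
$$
iM_{\rm box}=y^4\int\frac{d^4r}{(2\pi)^4}\,\frac{[\bar u(p_1)\!\not\!r\,P_Ru(k_1)]\,[\bar v(k_2)\!\not\!r\,P_Lv(p_2)]}{r^2\,(r+k_1)^2\,(r+k_1-p_1)^2\,(r+p_2)^2}.
\tag{A4}
$$
We assign Feynman parameters $x_0,\dots,x_3$ in the order shown, so that $\Delta=-x_0x_2t-x_1x_3u$. After the shift and a Fierz transformation the numerator becomes $X(r^2/2-u\,x_1x_3)$. Then
$$
M_{\rm box}=y^2aX\int[dx]\,\frac{t\,x_0x_2}{\Delta^2}=y^2aX\,t\frac{\partial I}{\partial t},\qquad
I=\int\frac{[dx]}{\Delta}=-\frac{\ln^2(t/u)+\pi^2}{2(t+u)} .
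\tag{A5}
$$
Continued to the $u$ channel, Eq. (A5) gives the forward imaginary part $y^4/16\pi$ required by the optical theorem. This checks its sign and normalization.

The function $I$ is symmetric and homogeneous of degree $-1$. Averaging over $t\leftrightarrow u$ therefore replaces $t\,\partial_tI$ by $-I/2$. The ratio to the tree amplitude is $a\,sI/2N_c$, which is the angular term in Eq. (10).

## Appendix B

The known anomalous dimensions [13], specialized to Eq. (1), are
$$
\frac{d\ln Z_L}{d\tau}=-\frac{a+a_b}2+\frac52(a^2+a_b^2),\qquad
\frac{d\ln Z_R}{d\tau}=-a+\frac{19}4a^2+\frac14aa_b,
\tag{B1}
$$
and, at one loop,
$$
\frac{d\ln a}{d\tau}=\frac{9a+a_b}2,\qquad \frac{d\ln a_b}{d\tau}=\frac{9a_b+a}2,\qquad \frac{d\ln m}{d\tau}=\frac{3a+a_b}4 .
\tag{B2}
$$
Together with Eq. (A1), these equations confirm that $az^2H$ and $S/z$ are independent of $\mu$ at one loop.

The two-loop terms of Eq. (B2) affect our results only from three loops on. In the SM, with potential $\lambda(\Phi^\dagger\Phi)^2$ and $l=\lambda/16\pi^2$, they are $-12a^2-12al+6l^2$ for $\ln a$ and $-\frac{21}8a^2-6al$ for $\ln m$. The quartic coupling obeys $dl/d\tau=12l^2+6al-3a^2$. For two doublets the corresponding terms follow from the general formulas of Ref. [13].

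The initial values come from the massive one-loop self-energy. Let $\vartheta$ be the CP-even mixing angle. The neutral bosons $H,h,A,G^0$ have
$$
\eta_i=\frac{\sin^2\vartheta}{\sin^2\beta},\ \frac{\cos^2\vartheta}{\sin^2\beta},\ \cot^2\beta,\ 1,\qquad s_i=+1,\,+1,\,-1,\,-1,
$$
and $\Delta_i=(1-x)^2+xM_i^2/m_t^2$. The charged bosons $H^+,G^+$ have
$$
\eta_j^R=\cot^2\beta,\ 1,\qquad \eta_j^L=\frac{m_b^2}{m_t^2}\tan^2\beta,\ 0,
$$
and $\Delta_j=x(M_j^2/m_t^2-1+x)$. In the SM only $h,G^0,G^+$ are kept, with $\eta_h=1$.

At $p^2=\mu^2=m_t^2$, the corrections to the kinetic terms and to the mass term, and the derivative term in the residue, are
$$
\begin{aligned}
\delta A_{L,R}&=-a_0\,{\rm Re}\int_0^1dx\,x\Big[\frac12\sum_i\eta_i\ln\Delta_i+\sum_j\eta_j^{L,R}\ln\Delta_j\Big],\\
\delta B&=\frac{a_0}2\int_0^1dx\sum_is_i\eta_i\ln\Delta_i,\\
D&=a_0\,{\rm Re}\int_0^1dx\,x(1-x)\Big[\sum_i\eta_i\frac{x+s_i}{\Delta_i}+\sum_j(\eta_j^L+\eta_j^R)\frac{x}{\Delta_j}\Big].
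\end{aligned}
\tag{B3}
$$
Expanding the propagator about its pole gives, at $\tau=0$,
$$
Z_{L,R}=1-\delta A_{L,R}-D\equiv1+a\,\zeta_{L,R},\qquad \frac{mz}{m_t}=1-\delta B-D\equiv1+a\,\kappa .
\tag{B4}
$$
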